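\documentclass[11pt]{article}

\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{mclaim}{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOs}{\mathcal{O}^*}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MIS}{\textsc{Maximum Induced $\Pi$-Subgraph}}
\newcommand{\RS}{\textsc{$R$-Search}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\begin{document}

\title{Largest induced subgraphs in hereditary classes\\ are as hard as exhaustive search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bliznets, Fomin, Pilipczuk and Villanger asked whether, for every hereditary graph class recognizable in polynomial time, a maximum induced subgraph from the class can be found in time $\cO(2^{\lambda n})$ with $\lambda<1$. We prove that a positive answer would give such a running time for \emph{every} NP search problem with $n$-bit solutions and $o(n^2)$-bit instances. For classes excluding a biclique, their question is equivalent to a statement of this kind. The barrier appears already for locally chordal graphs, where beating $2^n$ would do the same for \textsc{CNF-SAT} with $n^{3/2-\delta}$ clauses of unbounded width.
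\end{abstract}

\section{Introduction}

A basic aim of exact exponential algorithms is to determine for which problems exhaustive search can be avoided. In this paper we study this question for \MIS{}. Here $\Pi$ is a fixed hereditary graph class, the input is an $n$-vertex graph $G$, and the task is to find a largest vertex set inducing a graph from $\Pi$. If $\Pi$ is recognizable in polynomial time, then trying all sets takes time $\cOs(2^n)$.\footnote{We write $\cOs(\cdot)$ to hide factors polynomial in the length of the input.} We say that an algorithm is \emph{faster than $2^n$} if it runs in time $\cOs(2^{\lambda n})$ for a constant $\lambda<1$.

Such algorithms are known for many classes, among them bipartite graphs~\cite{RSS}, $d$-degenerate graphs~\cite{PP}, classes of bounded treewidth definable in counting monadic second-order logic (CMSO)~\cite{FTV}, and chordal and interval graphs~\cite{BFPV}. Monotone local search~\cite{FGLS} gives one whenever deleting $k$ vertices to obtain a graph from $\Pi$ can be done in time $\cOs(c^k)$. Bliznets, Fomin, Pilipczuk and Villanger~\cite{BFPV} recorded the folklore question of whether this always happens, and named it as the main problem arising from their work.

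\begin{hypothesis}[\cite{BFPV}]\label{hyp}
If $\Pi$ is hereditary and membership in $\Pi$ is decidable in polynomial time, then \MIS{} has an algorithm faster than $2^n$.
\end{hypothesis}

They also proposed three relaxations: one may assume that $\Pi$ is CMSO-definable, that its minimal forbidden induced subgraphs are connected, or that these subgraphs have bounded treewidth.

Much less is known about lower bounds. Komusiewicz~\cite{Kom} excluded running time $2^{o(n)}$ for every nontrivial hereditary class under the Exponential Time Hypothesis (ETH), which says nothing about the base $2$. Moreover, a refutation of ETH, and hence of its strong form for bounded clause width, has recently been announced~\cite{OpenAI}; see~\cite{KPSXZ,MIT} for its consequences. This may seem to support Hypothesis~\ref{hyp}. We use neither ETH nor its refutation.

\smallskip\noindent\textbf{Our results.}
For a relation $R$ on binary strings decidable in polynomial time, let \RS{} be the following problem: given a string $x$ and a number $n$ in unary, find $y\in\{0,1\}^n$ with $R(x,y)$, or report that there is none. Our main result, Theorem~\ref{thm:main}, gives for every $R$ a hereditary, polynomial-time recognizable class $\Pi$ such that \RS{} reduces to \MIS{} on
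\[(1+\eps)n+6\sqrt{|x|}+\cO(1)\]
vertices, for every $\eps>0$. The time needed to verify $R$ does not enter this bound.

Hypothesis~\ref{hyp} is therefore false as soon as a single NP search problem with $o(n^2)$-bit instances has no algorithm faster than $2^n$. For example, it is false unless every length-preserving polynomial-time function can be inverted, on all inputs, faster than $2^n$. It is also false relative to an oracle.

An unconditional refutation would prove $\mathrm{P}\neq\mathrm{NP}$, so we need an assumption. Theorem~\ref{thm:equiv} shows that ours is close to the weakest possible. If Hypothesis~\ref{hyp} fails, then some NP search problem with instances of at most $n^2/2$ bits has no algorithm faster than $2^n$. For classes that exclude a biclique as a subgraph we obtain an exact equivalence.

The class of Theorem~\ref{thm:main} is built from $R$, but the method also applies to familiar classes. A graph is \emph{locally chordal} if the neighbourhood of every vertex induces a chordal graph; see~\cite{AKK}. This class is definable in $\mathrm{MSO}_1$, and its minimal forbidden induced subgraphs are wheels, which are connected and have treewidth three. Thus it satisfies all three relaxations. We show that an algorithm faster than $2^n$ for this class gives one for \textsc{CNF-SAT} with $n^{3/2-\delta}$ clauses of unbounded width. The same holds for locally interval, locally bipartite and locally perfect graphs. For another natural class, the truss-free graphs, formulas can be replaced by arbitrary circuits. Table~\ref{table} collects these results. To our knowledge, no algorithm faster than $2^n$ is known in the generality of any of its rows, even in view of~\cite{OpenAI}.

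\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Beating $2^n$ for & beats $2^n$ for & Reference\\
\hline
a class depending on $R$ & \RS{} with $|x|=o(n^2)$, for arbitrary $R$ & Theorem~\ref{thm:main}\\
locally chordal graphs & \textsc{CNF-SAT} with $n^{3/2-\delta}$ clauses & Theorem~\ref{thm:local}\\
truss-free graphs & \textsc{Circuit-SAT} with $n^{3/2-\delta}$ gates & Theorem~\ref{thm:truss}\\
\hline
\end{tabular}
\end{center}
\caption{Reductions to \MIS{}. The constant $\delta>0$ is arbitrary.}\label{table}
\end{table}

The closest earlier reductions are those of Cygan et al.~\cite{Cygan}, from satisfiability to \textsc{Hitting Set} with $(1+\eps)n$ elements, and of Lokshtanov~\cite{Lok}, from \textsc{Hitting Set} to deleting vertices so that no wheel remains. From the first we take the encoding of bits by half-size subsets of small groups, and from the second the use of one wheel per constraint. The two cannot simply be composed, because a constraint in a graph costs vertices. We can afford only $\eps n$ additional vertices, and a solution would gain by deleting all of them. Our main tool is a \emph{selector}, a graph in which the vertices carrying the bits also serve as auxiliary vertices for each other's constraints, so that destroying constraints never pays off.

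\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and lists the known results we use. Section~\ref{sec:prop} introduces three properties of a graph class, and Section~\ref{sec:selector} constructs a selector from them. The main result is proved in Section~\ref{sec:main}, and the natural classes are treated in Section~\ref{sec:natural}. Section~\ref{sec:constants} reviews how the constants depend on each other, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
Graphs are finite and simple, algorithms are deterministic, and logarithms are binary. We write $[m]=\{1,\dots,m\}$, $N(v)$ for the open neighbourhood of $v$, and $G[X]$ for the subgraph induced by $X$. A class is \emph{hereditary} if it contains all induced subgraphs of its members. An \emph{obstruction} for a hereditary class $\Pi$ is a graph outside $\Pi$ all of whose proper induced subgraphs are in $\Pi$. If $\Pi$ is closed under disjoint union, then its obstructions are connected. A class is \emph{weakly sparse} if for some $b$ none of its members contains $K_{b,b}$ as a subgraph. A \emph{wheel} consists of a chordless cycle of length at least four, the \emph{rim}, and a vertex adjacent to the whole rim.

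The next three results are needed only for the equivalence for weakly sparse classes. The first allows us to assume that the input avoids finitely many graphs.

\begin{proposition}[{\cite[Proposition 2]{BFPV}}]\label{prop:finite}
Let $\Pi$ be hereditary and polynomial-time recognizable, and let $\F$ be a finite set of graphs not in $\Pi$. If \MIS{} can be solved faster than $2^n$ on graphs with no induced subgraph in $\F$, then it can be solved faster than $2^n$ on all graphs.
\end{proposition}

\begin{proposition}[\cite{KST}]\label{prop:kst}
For fixed $b$, an $n$-vertex graph with no subgraph $K_{b,b}$ has $\cO(n^{2-1/b})$ edges.
\end{proposition}

\begin{proposition}[\cite{KRS}]\label{prop:krs}
For fixed $h\geq 2$, one can compute in time polynomial in $m$ a set $\Lambda_m\subseteq[m]^2$ of size $\Omega(m^{2-1/h})$ which, viewed as a bipartite graph, contains no $K_{h,h!+1}$.
\end{proposition}

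The set in Proposition~\ref{prop:krs} is the norm graph. One takes the largest prime $q$ with $q^h\leq m$, and the pairs of elements of $\mathbb{F}_{q^h}$ whose sum has norm $1$ over $\mathbb{F}_q$.

\section{Properties of the graph class}\label{sec:prop}

We will save vertices by letting one vertex play many roles. A \emph{folding} of a graph $T$ onto a graph $G$ is a surjection $\varphi\colon V(T)\to V(G)$ that maps edges to edges and induces two bijections: from the edges of $T$ to the edges of $G$, and from the triangles of $T$ to the triangles of $G$. For every $X\subseteq V(G)$, such a map restricts to a folding of $T[\varphi^{-1}(X)]$ onto $G[X]$. We consider classes with the following properties.

\smallskip\noindent\textbf{Property (1).} $\Pi$ is hereditary and closed under disjoint union.

\smallskip\noindent\textbf{Property (2).} If $T$ folds onto $G$, then $T\in\Pi$ if and only if $G\in\Pi$.

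\smallskip\noindent\textbf{Property (3).} The obstructions for $\Pi$ contain arbitrarily large independent sets.

\smallskip
We need three examples.

\smallskip\noindent\textbf{Triangle forests.}
The \emph{incidence graph} of $G$ is the bipartite graph that joins each triangle of $G$ to its three edges. Let $\T$ be the class of graphs whose incidence graph is a forest. It is polynomial-time recognizable and has Property~(1). It has Property~(2) because foldings preserve the incidence graph. For $\ell\geq7$, let $C_\ell^2$ be the graph on $\mathbb{Z}_\ell$ in which $i$ is adjacent to $i\pm1$ and $i\pm2$. Its triangles are the sets $\{i,i+1,i+2\}$, and the only cycle of its incidence graph passes through all of them. So $C_\ell^2$ is an obstruction, which gives Property~(3). Note that in a graph from $\T$ every neighbourhood induces a forest, since a cycle in $N(v)$ gives a cycle of edges and triangles around $v$.

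\smallskip\noindent\textbf{Locally $\Cc$ graphs.}
Call a class $\Cc$ \emph{admissible} if it has Property~(1), contains all paths, and contains no odd cycle of length at least five. Chordal graphs, interval graphs, forests, bipartite graphs and perfect graphs form admissible classes. A graph $G$ is \emph{locally $\Cc$} if $G[N(v)]\in\Cc$ for all $v$. Property~(1) is inherited from $\Cc$. The vertices and edges of $G[N(v)]$ correspond to the edges and triangles of $G$ containing $v$. Hence, under a folding $\varphi$ of $T$ onto $G$, the graph $G[N(v)]$ is isomorphic to the disjoint union of the graphs $T[N(u)]$ for $u\in\varphi^{-1}(v)$. This gives Property~(2). Every wheel with an odd rim is an obstruction, which gives Property~(3).

\smallskip\noindent\textbf{Truss-free graphs.}
A \emph{truss} is a nonempty set of triangles such that no edge lies in exactly one of them. A graph is \emph{truss-free} if it has no truss; in the terminology of Cohen~\cite{Cohen}, it has no $4$-truss. To recognize such graphs, repeatedly discard a triangle that has an edge in no other remaining triangle. The class is definable in $\mathrm{MSO}_2$, since a truss exists exactly when there is a nonempty edge set in which every edge lies in at least two triangles. Properties (1) and (2) hold as for $\T$. Adding two nonadjacent vertices complete to a cycle of length at least four gives an obstruction, because its only truss is the set of all its triangles. So Property~(3) holds too.

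\section{The selector}\label{sec:selector}

In this section we construct a graph whose maximum solutions carry almost one bit per vertex. It consists of many copies of one obstruction, placed sparsely and at random, in the spirit of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

Consider a vertex set partitioned into \emph{groups} of size $2k$ and a set of \emph{anchors}. We call a subset \emph{balanced} if it consists of all anchors and exactly $k$ vertices of each group.

\begin{lemma}\label{lem:selector}
Let $\Pi$ have Properties (1) and (2), let $k\geq2$, and let $W$ be an obstruction for $\Pi$ with an independent set $W_0$ of size $k+1$. For some $M\geq 1$ there is a graph $B$ with $M$ groups of size $2k$ and $M$ anchors such that:
\begin{itemize}
\item[(i)] every group is an independent set;
\item[(ii)] the edges of $B$ are partitioned into copies of $W$, and every triangle lies in one copy; if the vertices of $W_0$ are pairwise at distance at least $3$ in $W$, then so does every $4$-cycle;
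\item[(iii)] the vertex sets of the maximum induced $\Pi$-subgraphs of $B$ are exactly the balanced sets.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=|V(W)\setminus W_0|$; we have $s\geq 1$ since $W$ is connected. We use a large constant $D$ depending on $k$ and $s$, and take $M$ large in terms of $D$. Let $V$ be the union of the groups and $A$ the set of anchors.

We start with no edges. For every $(k+1)$-element subset $S$ of a group we insert $2D$ copies of $W$, each with $W_0$ mapped onto $S$. In $D$ of them, the \emph{$A$-copies}, the other $s$ vertices are chosen from $A$. In the remaining $D$, the \emph{$V$-copies}, they are chosen from $V$. At most $E_0=2D\cdot4^k|E(W)|$ edges are inserted per group.

The copies are inserted in a fixed order, and the vertices of a copy are chosen one at a time. Let $B^+$ be the graph built before the current copy, with every group completed to a clique. A vertex is \emph{available} if its degree before the current copy is at most $16E_0$, and its distance in $B^+$ from $S$ and from the vertices already chosen for this copy is at least $4$. We choose uniformly at random among the available vertices of $A$ or $V$, respectively.

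There are at most $E_0M$ edges, so at most $M/8$ vertices violate the degree condition. All degrees stay at most $17E_0+|V(W)|$, so the number of vertices violating the distance condition is bounded independently of $M$. For large $M$, at most $M/4$ vertices are therefore unavailable at any time. Conditioned on all earlier choices, we obtain the following bounds.
\begin{itemize}
\item[(a)] A vertex chosen from $A$ lies in a given set $E\subseteq A$ with probability at most $2|E|/M$.
\item[(b)] A vertex chosen from $V$ lies in a given subset of $V$ of size at least $kM$ with probability at least $(kM-M/4)/(2kM)\geq1/4$.
\end{itemize}

Every edge of a new copy has an end outside $S$. By the distance condition, it is not an old edge and does not lie within a group. This proves (i) and shows that the copies are edge-disjoint. Consider a cycle of length at most $4$ with both old and new edges. Each of its maximal old paths has length at most $3$ and joins two distinct vertices of the new copy, which must then both be in $S$. Hence the cycle contains an old path and a new path, each joining two vertices of $S$. Both have length at least $2$, and under the additional assumption in (ii) the new one has length at least $3$. Now (ii) follows by induction.

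By (ii), the disjoint union of the copies and some isolated vertices folds onto $B$. By Properties (1) and (2), we have $B[X]\in\Pi$ if and only if $X$ contains no whole copy. A balanced set contains none of the sets $S$, so it induces a graph from $\Pi$ on $(k+1)M$ vertices. It remains to show that, with positive probability, every unbalanced $X$ with $|X|\geq(k+1)M$ contains a whole copy.

Let $j$ be the number of groups in which such a set $X$ has more than $k$ vertices. Then
\[j\geq1,\qquad |X\cap V|\geq kM,\qquad |A\setminus X|\leq|X\cap V|-kM\leq kj.\]
In each of these $j$ groups fix a $(k+1)$-element subset of $X$. Put $\gamma=1/(4sk)$.

\smallskip\noindent\textbf{Case A:} \emph{$j\leq\gamma M$.}
If $X$ contains no whole copy, then some set $E\subseteq A$ of size $kj$ meets all the $Dj$ $A$-copies inserted for the fixed subsets. Put $u=2skj/M\leq1/2$. For given subsets and given $E$, this has probability at most $u^{Dj}$ by (a). The number of choices of the subsets and of $E$ is at most
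\[\binom{M}{j}4^{kj}\binom{M}{kj}\leq\left(\frac{4eM}{j}\right)^{(k+1)j}=\left(\frac{8esk}{u}\right)^{(k+1)j}.\]
For large $D$ we have $(8esk)^{k+1}2^{-(D-k-1)}\leq1/4$. The probability that some $X$ of this case contains no whole copy is then at most $\sum_{j\geq1}4^{-j}=1/3$.

\smallskip\noindent\textbf{Case B:} \emph{$j>\gamma M$.}
More than $\gamma DM$ $V$-copies are inserted for the fixed subsets. By (b), each of them lies inside $X$ with conditional probability at least $4^{-s}$. A union bound over the choices of $X\cap V$ bounds the failure probability by $2^{2kM}(1-4^{-s})^{\gamma DM}$. For large $D$ this is at most $1/3$, whatever the value of $M$.

\smallskip
Thus (iii) holds with probability at least $1/3$.
\end{proof}

We call $B$ a \emph{selector} for $\Pi$. For fixed $k$ it is a fixed graph, which may be built into an algorithm. Statement (iii) also holds for every disjoint union $B^*$ of copies of $B$.

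\smallskip\noindent\textbf{Encoding strings.}
Let $g=\lfloor\log\binom{2k}{k}\rfloor\geq2k-\log(2k+1)-1$. Order the groups of $B^*$ and the vertices in each group. A $k$-element subset of a group encodes the last $g$ bits of its lexicographic rank among all such subsets. Every $g$-bit string is encoded in this way. If $B^*$ has $t$ groups, then a balanced set $X$ encodes $tg$ bits, and for $n\leq tg$ we write $y(X)$ for the first $n$ of them. With the smallest sufficient number of copies of $B$ we have
\begin{equation}\label{eq:size}
|V(B^*)|=(2k+1)t=\frac{2k+1}{g}\,n+\cO(1),\qquad\text{where }\ \frac{2k+1}{g}\to1\ \text{ as }k\to\infty.
\end{equation}

\section{The reduction}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every polynomial-time relation $R$ there is a hereditary, polynomial-time recognizable class $\Pi$, closed under disjoint union, with the following property. For every $\eps>0$, a polynomial-time algorithm transforms an instance $(x,n)$ of \RS{} into a graph $G$ with at most $(1+\eps)n+6\sqrt{|x|}+\cO(1)$ vertices, such that an answer for $(x,n)$ can be computed in polynomial time from any maximum induced $\Pi$-subgraph of $G$.
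\end{theorem}

The graph $G$ consists of selectors and a small \emph{frame}. The frame stores $x$ and gives each group vertex an address, so that both $x$ and $y(X)$ can be read from the unlabelled graph $G[X]$. Deleting part of the frame gains nothing, because the selectors alone bound the size of a solution.

\begin{proof}
The instance is stored in a set of cells $\Lambda_m\subseteq[m]^2$. In this proof $\Lambda_m=[m]^2$. Only the final count of vertices depends on this choice, and we will later make another one.

\smallskip\noindent\textbf{Step 1.} \emph{Define the class.}\smallskip

A \emph{frame} of order $m\geq1$ in a graph $H$ is a pair of paths $P=p_0p_1\dots p_{2m+1}$ and $Q=q_0q_1\dots q_{2m+2}$ such that
\begin{itemize}
\item $P$ lies in $N(q_0)$ and $Q$ lies in $N(p_0)$;
\item the edge $p_0q_0$ lies in at least three triangles;
\item $p_{2m+1}$ is adjacent to $q_{2m+1}$.
\end{itemize}
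A frame defines two subsets of $[m]^2$:
\[I=\{(i,j): p_{2i}q_{2j}\in E(H)\},\qquad Y=\{(i,j): p_{2i}\text{ and }q_{2j}\text{ have a common neighbour in }H\}.\]
Number the cells by giving the \emph{address} $um+v$, where $0\leq u,v<m$, to the cell
\[\bigl(v+1,\ ((u+v)\bmod m)+1\bigr).\]
This is a bijection. Distinct addresses with the same $u$ have cells that differ in both coordinates.

Fix a prefix-free encoding of tuples $(k,t,n,x)$ that has length $2|x|+\cO(\log(ktn))$ and is decodable in polynomial time. Read the indicator function of $I$ on $\Lambda_m$ in lexicographic order. The frame is \emph{valid} if the resulting string begins with the code of a tuple $(k,t,n,x)$ with $k\geq2$, $2kt\leq m^2$ and $n\leq tg$, where $g$ is defined from $k$ as above. In that case divide the addresses $0,\dots,2kt-1$ into $t$ consecutive groups of size $2k$. A valid frame is \emph{rejecting} if
\begin{itemize}
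\item $Y$ has more than $k$ elements in some group, or
\item $Y$ has exactly $k$ elements in every group, and $R(x,y)$ is false for the string $y\in\{0,1\}^n$ that these subsets encode.
\end{itemize}
Let $\Pi$ be the class of graphs in $\T$ that have no rejecting frame.

\begin{mclaim}
The class $\Pi$ is hereditary, closed under disjoint union, and polynomial-time recognizable.
\end{mclaim}
\begin{proof}
A frame in an induced subgraph of $H$ is also a frame in $H$, with the same $I$ and possibly a larger $Y$. Enlarging $Y$ keeps a frame rejecting, so $\Pi$ is hereditary. A frame and its sets $I,Y$ depend on one connected component only, so $\Pi$ is closed under disjoint union. In a graph from $\T$ all neighbourhoods induce forests, so a frame is determined by the four ends of its paths. We can therefore list all frames and test each of them in polynomial time.
\cqed\end{proof}

\noindent\textbf{Step 2.} \emph{Construct the graph.}\smallskip

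Choose $k$ with $(2k+1)/g\leq1+\eps/2$. Let $B$ be the selector for $\T$ obtained from $W=C^2_{5(k+1)}$, with $W_0$ the set of multiples of $5$. The vertices of $W_0$ are pairwise at distance at least $3$. Take $B^*$ and $t$ as in~\eqref{eq:size}. Let $m$ be the least multiple of $2kM$ such that $m^2\geq2kt$ and the code of $(k,t,n,x)$ has at most $|\Lambda_m|$ bits. Let $I\subseteq\Lambda_m$ represent this code, followed by zeros.

To obtain $G$, add to $B^*$ disjoint paths $P=p_0\dots p_{2m+1}$ and $Q=q_0\dots q_{2m+2}$ and a vertex $c$. Then add the following edges.
\begin{itemize}
\item \emph{Frame edges.} Join $q_0$ to all of $P$, join $p_0$ to all of $Q$, join $c$ to $p_0$ and $q_0$, and join $p_{2m+1}$ to $q_{2m+1}$. We count the edges of $P$ and $Q$ as frame edges too.
\item \emph{Data edges.} Join $p_{2i}$ to $q_{2j}$ for every $(i,j)\in I$.
\item \emph{Address edges.} Give the group vertices of $B^*$ the addresses $0,\dots,2kt-1$ in their order, one copy of $B$ after another. Join the vertex whose cell is $(i,j)$ to $p_{2i}$ and $q_{2j}$.
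\end{itemize}
Since $2kM$ divides $m$, the addresses in one copy of $B$ have the same $u$. Hence no two vertices of one copy have a common neighbour on $P$ or $Q$.

\smallskip\noindent\textbf{Step 3.} \emph{Determine the largest solutions.}\smallskip

Call $X\subseteq V(G)$ \emph{full} if it consists of a balanced subset of $V(B^*)$ and all $4m+6$ new vertices. Full sets have size $K=(k+1)t+4m+6$. As $\Pi\subseteq\T$, Lemma~\ref{lem:selector} shows that $G[X]\in\Pi$ implies $|X|\leq K$, with equality only if $X$ is full.

\begin{mclaim}
For a full set $X$, we have $G[X]\in\Pi$ if and only if $R(x,y(X))$ holds.
\end{mclaim}
\begin{proof}
We first list the triangles of $G[X]$. None has exactly two vertices in $B^*$, by the last remark of Step~2. An edge $p_aq_b$ with $a,b\geq1$ has $a,b\geq 2$ and $a\equiv b\pmod 2$, so it lies in no triangle consisting of new vertices. Thus there are three kinds of triangles:
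\begin{itemize}
\item[(a)] triangles of $B^*$;
\item[(b)] the triangles $q_0p_ip_{i+1}$, the triangles $p_0q_jq_{j+1}$, and $p_0q_0c$;
\item[(c)] triangles formed by a data edge and the group vertex with the same cell.
\end{itemize}
Triangles of different kinds share no edge. Those of kind (a) give a forest in the incidence graph, because $X$ is balanced on $B^*$. Those of kind (b) form two chains and a single triangle, all attached at the edge $p_0q_0$, and so give a tree. Those of kind (c) are pairwise edge-disjoint. Hence $G[X]\in\T$.

Every edge of $W$, and so of $B^*$, lies in at most two triangles. Thus $p_0q_0$ is the only edge in three triangles. Inside $N(q_0)$, every path from $p_0$ with at least two edges is an initial segment of $P$, and the same holds for $N(p_0)$, $q_0$ and $Q$. So a frame of order $m'$ consists of initial segments of $P$ and $Q$, in one of the two orders. In either order it needs the edge $p_{2m'+1}q_{2m'+1}$, which forces $m'=m$. The path $P$ is then too short to be the second path. Therefore $(P,Q)$ is the only frame.

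This frame is valid and stores $(k,t,n,x)$. The only possible common neighbour of $p_{2i}$ and $q_{2j}$ is the group vertex with cell $(i,j)$. So $Y$ is the set of cells of the group vertices in $X$, and the frame is rejecting exactly when $R(x,y(X))$ is false.
\cqed\end{proof}

Given a maximum solution $X$, we output $y(X)$ if $|X|=K$, and otherwise report that there is no solution. This is correct because every $y\in\{0,1\}^n$ equals $y(X)$ for some full $X$. Finally, $m\leq\sqrt{2|x|}+\cO(\sqrt n)$, so by~\eqref{eq:size}
\[|V(G)|\leq(1+\eps/2)n+4m+\cO(1)\leq(1+\eps)n+6\sqrt{|x|}+\cO(1).\qedhere\]
\end{proof}

We now determine the strength of Hypothesis~\ref{hyp}.

\begin{theorem}\label{thm:equiv}
In the following, $R$ ranges over all polynomial-time relations.
\begin{itemize}
\item[(i)] If Hypothesis~\ref{hyp} holds, then for every $R$ there is $c>0$ such that \RS{} restricted to $|x|\leq cn^2$ can be solved faster than $2^n$.
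\item[(ii)] If for every $R$, \RS{} restricted to $|x|\leq n^2/2$ can be solved faster than $2^n$, then Hypothesis~\ref{hyp} holds.
\item[(iii)] Hypothesis~\ref{hyp} holds for all weakly sparse classes if and only if, for every $R$ and every $\delta>0$, \RS{} restricted to $|x|\leq n^{2-\delta}$ can be solved faster than $2^n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\lambda<1$ be the exponent that Hypothesis~\ref{hyp} gives for the class of Theorem~\ref{thm:main}. Choose $\eps,c>0$ with $\lambda(1+\eps+6\sqrt c)<1$ and apply the reduction.

(ii) Let $x$ describe an $n$-vertex graph $G$ and a number $K\leq n$. Let $R(x,y)$ say that $y$ is the indicator vector of a set of $K$ vertices inducing a graph from $\Pi$. We need $\binom n2+\cO(\log n)\leq n^2/2$ bits for large $n$, and we try all $K$.

(iii) Assume the statement about search problems, and suppose that no graph of $\Pi$ contains $K_{b,b}$. Apply Proposition~\ref{prop:finite} to the set of $2b$-vertex graphs containing $K_{b,b}$. It then suffices to handle inputs with no subgraph $K_{b,b}$. By Proposition~\ref{prop:kst}, their edge lists have $o(n^{2-1/(2b)})$ bits, and we continue as in (ii).

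Conversely, fix $R$ and $\delta$, and choose an integer $h\geq2$ with $1/h<\delta$. Repeat the proof of Theorem~\ref{thm:main} with the sets $\Lambda_m$ of Proposition~\ref{prop:krs}. For $|x|\leq n^{2-\delta}$ we get
\[m=\cO\bigl(n^{(2-\delta)/(2-1/h)}+\sqrt n\bigr)=o(n),\]
so $G$ has at most $(1+\eps)n+\cO(1)$ vertices.

We claim that $G$ has no subgraph $K_{b,b}$, for some $b$ depending only on $h$. Split the edges of $G$ into four parts.
\begin{itemize}
\item The edges of $B^*$ contain no $K_{5,5}$. Any two edges of $K_{5,5}$ lie on a common $4$-cycle, so by Lemma~\ref{lem:selector}(ii) it would lie in one copy of $W$, which has maximum degree $4$.
\item The frame edges contain no $K_{5,5}$, as only two vertices meet more than four of them.
\item The address edges contain no $K_{3,3}$, as each group vertex meets only two of them.
\item The data edges contain no $K_{h,h!+1}$.
\end{itemize}
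Put $a=\max(5,h!+1)$. By Proposition~\ref{prop:kst}, any $2b$ vertices of $G$ span $\cO(b^{2-1/a})$ edges, which is less than $b^2$ for large $b$. This proves the claim.

We may therefore remove from $\Pi$ all graphs containing $K_{b,b}$ without changing the solutions in $G$. The resulting class is hereditary, polynomial-time recognizable, weakly sparse and independent of $\eps$. If $\lambda<1$ is its exponent, we choose $\eps$ with $\lambda(1+\eps)<1$.
\end{proof}

\begin{corollary}\label{cor}
If Hypothesis~\ref{hyp} holds, then each of the following can be done faster than $2^n$.
\begin{itemize}
\item[(i)] For a fixed length-preserving polynomial-time function $f$: given $x\in\{0,1\}^n$, find a preimage of $x$ or report that there is none.
\item[(ii)] For a fixed polynomial $\tau$: given $x\in\{0,1\}^n$, find a shortest program that prints $x$ within $\tau(n)$ steps, among programs of length $n+\cO(1)$ or less.
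\item[(iii)] For fixed $\delta>0$: decide satisfiability of a circuit with $n$ inputs and $n^{2-\delta}$ gates of fan-in at most two.
\end{itemize}
Moreover, there is an oracle relative to which Hypothesis~\ref{hyp} is false.
\end{corollary}

\begin{proof}
The three statements follow from Theorem~\ref{thm:equiv}(i). In (ii) we try every program length, and use exhaustive search for lengths below $n/2$.

In Theorem~\ref{thm:main}, the relation $R$ is used only as a subroutine of the recognition algorithm. So the theorem holds relative to any oracle $O$, with $R(x,y)$ meaning $y\in O$ and with $x$ empty. The diagonalization of Baker, Gill and Solovay~\cite{BGS} gives an oracle $O$ such that no algorithm decides, for all large $n$ and with fewer than $2^n$ queries, whether $O$ contains a string of length $n$.
\end{proof}

Whether problem (ii) requires exhaustive search is a classical question, known as the \emph{perebor} conjecture~\cite{Tra}. Circuits of size $2^{4n/5+o(n)}$ are known for it~\cite{HIW,MP}, but to our knowledge no uniform algorithm faster than $2^n$ is.

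\section{Locally chordal and truss-free graphs}\label{sec:natural}

In this section we prove the following two theorems.

\begin{theorem}\label{thm:local}
Let $\Cc$ be admissible and let $\Pi$ be the class of locally $\Cc$ graphs. If \MIS{} can be solved faster than $2^n$, then for every $\delta>0$ so can \textsc{CNF-SAT} with $n$ variables and at most $n^{3/2-\delta}$ clauses of arbitrary width.
\end{theorem}

\begin{theorem}\label{thm:truss}
Suppose that a maximum induced truss-free subgraph can be found in time $\cOs(2^{\lambda n})$. Then for all $\delta>0$ and $\lambda'>\lambda$, satisfiability of circuits with $n$ inputs and at most $n^{3/2-\delta}$ gates of fan-in at most two can be decided in time $\cOs(2^{\lambda'n})$.
\end{theorem}

We may assume that $\delta<1/2$ and that $n$ is large. In both proofs we first express the constraints with many new vertices, and then fold these onto $o(n)$ vertices.

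Let $B^*$ be a disjoint union of $\cO(n)$ copies of a fixed selector. A graph $J$, which may share vertices with $B^*$, is a \emph{$\delta$-tester} if
\begin{itemize}
\item the shared vertices are independent in $J$, and no two of them with a common neighbour in $J$ are adjacent in $B^*$;
\item $J$ has $\cO(n^{3/2-\delta})$ vertices and edges;
\item in $J$, shared vertices have degree $\cO(n^{1/2-\delta})$, and all other vertices have degree at most $\log^2n$.
\end{itemize}
For $X\subseteq V(B^*)$, let $J_X$ be obtained from $J$ by deleting the shared vertices that are not in $X$.

\begin{lemma}\label{lem:fold}
Let $\Pi$ have Properties (1)--(3), let $B^*$ consist of selectors for $\Pi$, and let $J$ be a $\delta$-tester. In polynomial time one can compute a graph $G$ with $|V(B^*)|+o(n)$ vertices and a number $K$, such that $G$ has an induced $\Pi$-subgraph on $K$ vertices if and only if $J_X\in\Pi$ for some balanced $X$.
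\end{lemma}

\begin{proof}
Let $T=B^*\cup J$. The graphs $B^*$ and $J$ share no edge. In a triangle with edges from both, two edges would come from one graph, and the third would join two shared vertices. The first condition on $J$ excludes this. Hence the disjoint union of $B^*$ and $J$ folds onto $T$.

Call the vertices of $B^*$ \emph{fixed} and the other vertices of $T$ \emph{loose}. Let $T^+$ be obtained from $T$ by joining every two vertices that have a common loose neighbour. Put $d=\log^2n$ and $\Delta=n^{1/2-\delta/2}$. The graph $T^+$ has $\cO(dn^{3/2-\delta})$ edges. In $T^+$, fixed vertices have degree at most $\Delta$, and loose vertices have degree at most $d^2$.

Take a set $Z$ of $\lceil n^{1-\delta/4}\rceil$ new vertices. We define a map $\varphi$ that is the identity on the fixed vertices, and we place the loose vertices in $Z$ one at a time. Let $G^+$ be the graph on $V(B^*)\cup Z$ formed by the images of those edges of $T^+$ whose ends are both already mapped. A loose vertex $u$ is mapped to a vertex $z\in Z$ such that
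\begin{itemize}
\item[(a)] $z$ has degree at most $\Delta$ in $G^+$;
\item[(b)] in $G^+$, $z$ is at distance at least $3$ from the images of all mapped $T^+$-neighbours of $u$;
\item[(c)] $z$ is not the image of a vertex joined to $u$ in $T$ by a path of loose vertices of length at most $4$.
\end{itemize}
All degrees in $G^+$ stay at most $2\Delta$. So the three rules exclude $\cO(dn^{1-\delta/2})$, $\cO(d^2n^{1-\delta})$ and $\cO(d^4)$ vertices, respectively, and a suitable $z$ always exists.

Any two mapped $T^+$-neighbours of $u$ have different images. This is clear if one of them is fixed. If both are loose, they are joined by a path of loose vertices of length at most $4$, and we use (c). Together with (b), this shows that $\varphi$ maps the edges of $T^+$ injectively to edges of $G^+$.

Discard the unused vertices of $Z$, and let $G$ be the image of $T$. We check that every triangle of $G$ is the image of a triangle of $T$. This is clear if all its vertices are fixed. Otherwise consider the step, placing a vertex $u$, at which the triangle is completed in $G^+$. One or two of its edges appear in this step, and the first case contradicts (b). In the second case they are the images of edges $ua$ and $ua'$ of $T$. Then $aa'$ is an edge of $T^+$, and it is the unique preimage of the third edge. That edge belongs to $G$, so $aa'$ is an edge of $T$. Thus $\varphi$ is a folding of $T$ onto $G$.

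Let $K$ be $|Z|$ plus the size of a balanced set. Since $B^*$ is an induced subgraph of $G$, Lemma~\ref{lem:selector} shows that a solution of size $K$ has the form $X\cup Z$ with $X$ balanced. For such $X$, the disjoint union of $B^*[X]\in\Pi$ and $J_X$ folds onto $G[X\cup Z]$. By Properties (1) and (2), $G[X\cup Z]\in\Pi$ if and only if $J_X\in\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that the assumed algorithm has exponent $\lambda<1$. Choose $k$ and $\lambda'$ with $\lambda(2k+1)/g<\lambda'<1$, fix a selector $B$ for $\Pi$, and put $r=\binom{2k}{k}$. We may assume that clauses are nonempty and contain each variable at most once. In the counts below we identify a clause with its set of variables. A formula on $n$ variables is \emph{$\delta$-light} if $\sum_{C\ni v}r^{|C|}\leq n^{1/2-\delta}$ for every variable $v$. Each of the following steps holds for every $\delta\in(0,1/2)$.

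\smallskip\noindent\textbf{Step 1.} \emph{Satisfiability of $\delta$-light formulas can be decided in time $\cOs(2^{\lambda'n})$.}\smallskip

In a light formula every clause has at most $\log n$ variables, and every variable shares a clause with at most $\sqrt n$ others. Greedily colour the variables with at most $\sqrt n+1$ colours so that no clause repeats a colour. Give each colour its own copies of $B$, and assign its variables to the bits encoded by these copies. The resulting graph $B^*$ has $\frac{2k+1}{g}n+\cO(\sqrt n)$ vertices. The variables of a clause are stored in different copies of $B$.

Consider a clause $C$. For each $v\in C$, choose a $k$-element subset $S_v$ of the group storing $v$ that encodes the value falsifying the literal of $v$ in $C$. There are at most $r^{|C|}$ such choices. For each of them create a wheel with a rim of length $2k|C|+1$. Its rim contains the vertices of $\bigcup_{v\in C}S_v$, no two of them consecutive, and all its other vertices are new. Let $J$ be the union of all these wheels.

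Each set $\bigcup_{v\in C}S_v$ is independent in $B^*$. By lightness, there are at most $n^{3/2-\delta}$ wheels, and a group vertex lies in at most $gn^{1/2-\delta}$ of them. Each wheel has $\cO(\log n)$ vertices. Hence $J$ is a $(\delta/2)$-tester. Every edge of $J$ has a new end, so the disjoint union of the wheels folds onto $J$. Thus $J_X\in\Pi$ if and only if no wheel survives in $J_X$. For balanced $X$, this says that the encoded assignment satisfies all clauses. We conclude by Lemma~\ref{lem:fold}.

\smallskip\noindent\textbf{Step 2.} \emph{Formulas with at most $n^{3/2-\delta}$ clauses of width at most $5\log n$ can be solved faster than $2^n$.}\smallskip

For a set $U$ of variables, define the \emph{load} of $v\in U$ as $\sum_{C\ni v}r^{|C\cap U|}$. Put each variable into $U$ independently with probability $p=\delta/(32r)$. The expected total load is at most
\[5\log n\cdot n^{3/2-\delta}(1+pr)^{5\log n}\leq5\log n\cdot n^{3/2-3\delta/4}.\]
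By the inequalities of Markov and Chebyshev, some $U$ has size at least $pn/2$ and total load at most $n^{3/2-\delta/2}$. At most $n^{1-\delta/6}$ of its variables have load above $n^{1/2-\delta/3}$, and removing variables does not increase loads. So there is a set $U$ of size exactly $u=\lfloor pn/3\rfloor$ in which all loads are at most $n^{1/2-\delta/3}\leq u^{1/2-\delta/4}$. We find one by trying all $\binom nu\leq2^{n/2}$ sets.

Every assignment to the variables outside $U$ either falsifies a clause or leaves a $(\delta/4)$-light formula on $U$. By Step~1, we handle all these assignments in time $\cOs(2^{n-u+\lambda'u})$.

\smallskip\noindent\textbf{Step 3.} \emph{The bound on the width can be removed.}\smallskip

We use the width reduction of Schuler~\cite{Sch}. Let $w=\lceil4\log n\rceil$. While some clause has more than $w$ literals, take $w$ of them and branch. In the first branch, replace the clause by the disjunction of these literals. In the second, set them all to false. A root-to-leaf path has at most $n^{3/2}+n\leq n^2$ steps. Hence at most $n^{2j}\leq2^{wj/2}$ leaves are reached by taking the second branch exactly $j$ times, and each of them has $n'=n-wj$ variables.

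If $wj\leq n/2$, then such a leaf has at most $(n')^{3/2-\delta/2}$ clauses, of width at most $5\log n'$. Step~2 solves it in time $\cOs(2^{\mu n'})$ for a constant $\mu<1$, and we may assume $\mu\geq3/4$. These leaves take total time $\cOs(2^{wj/2+\mu(n-wj)})\leq\cOs(2^{\mu n})$. If $wj>n/2$, then exhaustive search in the leaves takes total time $\cOs(2^{n-wj/2})\leq\cOs(2^{3n/4})$. Summing over $j$ completes the proof.
\end{proof}

For truss-free graphs the tester can evaluate a circuit. Simulating implications by the removal of triangles is a known idea in computational topology; see Burton et al.~\cite{BLPS}.

\begin{proof}[Proof of Theorem~\ref{thm:truss}]
Choose $k$ with $\lambda(2k+1)/g<\lambda'$, and take $B^*$ as in~\eqref{eq:size}, with a selector for truss-free graphs. We may assume that the given circuit uses only AND, OR and NOT gates. For balanced $X$, each bit of $y(X)$, and also its negation, is an OR of ANDs of conditions $v\in X$, of constant size. By De Morgan's laws we obtain a monotone circuit $\Gamma$ of size $\cO(n^{3/2-\delta})$, with one input for each group vertex, such that for balanced $X$ we have $\Gamma(X)=1$ exactly when the given circuit \emph{rejects} $y(X)$.

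Using unary copy gates, make all fan-outs at most two, make the two predecessors of each binary gate distinct, and let the output be a copy gate with no successor. Then add a binary tree of copy gates leading from the output back to all inputs. We call the inputs and all gates \emph{nodes}. Each node now has one or two predecessors and at most two successors, and every directed cycle passes through the output.

Each OR gate \emph{consumes} one \emph{wire}, which is \emph{produced} by both its predecessors. Every other node consumes one wire per predecessor, produced by that predecessor. A set $\Sigma$ of nodes is \emph{supported} if every wire consumed by a node of $\Sigma$ has a producer in $\Sigma$.

\begin{mclaim}\label{cl:support}
There is a nonempty supported set whose inputs all lie in $X$ if and only if $\Gamma(X)=1$.
\end{mclaim}
\begin{proof}
If $\Gamma(X)=1$, take the added tree and all nodes of $\Gamma$ with value $1$. Conversely, let $\Sigma$ be such a set. Each node of $\Sigma$ has a predecessor in $\Sigma$, so $\Sigma$ contains a directed cycle, and hence the output. By induction along $\Gamma$, every node of $\Gamma$ in $\Sigma$ has value $1$.
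\cqed\end{proof}

We construct $J$ from a triangle-free \emph{skeleton}. For each wire, the skeleton has a $4$-cycle with a distinguished base vertex. For each node, it has a vertex adjacent to the base vertices of the wires that the node consumes or produces. Each node defines a closed walk $u_0u_1\dots u_{L-1}u_0$ starting at its own vertex. For each of its wires in turn, the walk goes to the base vertex, runs round the cycle, and returns. It runs round once if the wire is consumed, and twice if it is produced.

To this walk we attach a \emph{disc}, with indices taken modulo $L$. Add a \emph{centre} $c$. For each $i$ add a vertex $a_i$ adjacent to $c$ and $u_i$, and a vertex $b_i$ adjacent to all vertices of the $5$-cycle $c\,a_i\,u_i\,u_{i+1}\,a_{i+1}$. The centre of the disc of an input is the corresponding group vertex, and all other vertices of $J$ are new. The graph $J$ has bounded degree, and its centres are pairwise at distance at least $4$. So $J$ is a $\delta$-tester.

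Without the vertices $b_i$ the graph $J$ is triangle-free. Its triangles are therefore exactly the five triangles around each $b_i$. An edge outside the skeleton lies in exactly two triangles, both in the same disc, and these edges connect all triangles of the disc. Hence every truss is a union of whole discs. In such a union, a skeleton edge lies in one triangle for each time the corresponding walks traverse it. This number is one exactly for the edges of wires whose consumer is present and whose producers are all absent.

Thus the trusses of $J_X$ correspond to the nonempty supported sets whose inputs lie in $X$. By Claim~\ref{cl:support}, $J_X$ is truss-free if and only if the given circuit accepts $y(X)$. Lemma~\ref{lem:fold} gives an equivalent instance with $\frac{2k+1}{g}n+o(n)$ vertices.
\end{proof}

\section{Summary of the order of choice of constants}\label{sec:constants}

Hypothesis~\ref{hyp} allows the exponent to depend on the class, so in every argument the class must be fixed first. In Theorem~\ref{thm:main} it depends only on $R$. In Theorem~\ref{thm:equiv}(iii) it depends on $R$ and $\delta$, the latter through $h$ and $b$. In neither case does it depend on $k$, because $k$ is read from the frame. In Section~\ref{sec:natural} the class is given.

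The class determines $\lambda$. We then choose $\eps$ and $k$ so that the loss in~\eqref{eq:size} keeps the exponent below $1$. Next come the obstruction $W$, the number $D$, the number $M$ and the selector $B$, in this order. In Theorem~\ref{thm:local}, the probability $p$ is chosen after $k$ and $\delta$. None of these depends on $n$.

\section{Conclusion}\label{sec:conclusion}

By Theorem~\ref{thm:equiv}, heredity and efficient recognition give no general advantage over exhaustive search, unless all NP search problems with short instances have one. Theorem~\ref{thm:local} shows that a barrier remains when all three relaxations proposed in~\cite{BFPV} are imposed together. In particular, the algorithms of~\cite{BFPV} for chordal and interval graphs cannot be extended to the local versions of these classes without new algorithms for satisfiability.

Two questions about the assumptions remain. First, parts (i) and (ii) of Theorem~\ref{thm:equiv} differ in the constant in front of $n^2$, so our equivalence is exact only for weakly sparse classes. Second, Theorems~\ref{thm:local} and~\ref{thm:truss} restrict the size of the formula or circuit. We do not know whether Hypothesis~\ref{hyp} can be refuted from the hypothesis that \textsc{CNF-SAT} with arbitrarily many clauses has no algorithm faster than $2^n$~\cite{Cygan,MIT}.

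Our results also leave open the cases of perfect and strongly chordal graphs raised in~\cite{BFPV}. These classes lack Property~(2), since a path can be folded onto a long odd cycle. Can a maximum induced perfect subgraph be found faster than $2^n$?

\begin{thebibliography}{99}
\small

\bibitem{AKK}
{\sc T.~Abrishami, P.~Knappe, and J.~Kobler}, {\em Locally chordal graphs}, arXiv:2501.17320 (2025).

\bibitem{BGS}
{\sc T.~Baker, J.~Gill, and R.~Solovay}, {\em Relativizations of the P $=$? NP question}, SIAM J. Comput., 4 (1975), pp.~431--442.

\bibitem{BFPV}
{\sc I.~Bliznets, F.~V. Fomin, M.~Pilipczuk, and Y.~Villanger}, {\em Largest chordal and interval subgraphs faster than $2^n$}, Algorithmica, 76 (2016), pp.~569--594. Numbering refers to the arXiv version of November 2013.

\bibitem{BLPS}
{\sc B.~A. Burton, T.~Lewiner, J.~Paix\~ao, and J.~Spreer}, {\em Parameterized complexity of discrete Morse theory}, ACM Trans. Math. Software, 42 (2016).

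\bibitem{Cohen}
{\sc J.~Cohen}, {\em Trusses: Cohesive subgraphs for social network analysis}, technical report, National Security Agency, 2008.

\bibitem{Cygan}
{\sc M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto, R.~Paturi, S.~Saurabh, and M.~Wahlstr\"om}, {\em On problems as hard as CNF-SAT}, ACM Trans. Algorithms, 12 (2016).

\bibitem{FGLS}
{\sc F.~V. Fomin, S.~Gaspers, D.~Lokshtanov, and S.~Saurabh}, {\em Exact algorithms via monotone local search}, J. ACM, 66 (2019).

\bibitem{FTV}
{\sc F.~V. Fomin, I.~Todinca, and Y.~Villanger}, {\em Large induced subgraphs via triangulations and CMSO}, SIAM J. Comput., 44 (2015), pp.~54--87.

\bibitem{HIW}
{\sc S.~Hirahara, R.~Ilango, and R.~Williams}, {\em Beating brute force for compression problems}, in STOC 2024.

\bibitem{KRS}
{\sc J.~Koll\'ar, L.~R\'onyai, and T.~Szab\'o}, {\em Norm-graphs and bipartite Tur\'an numbers}, Combinatorica, 16 (1996), pp.~399--406.

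\bibitem{Kom}
{\sc C.~Komusiewicz}, {\em Tight running time lower bounds for vertex deletion problems}, ACM Trans. Comput. Theory, 10 (2018); arXiv:1511.05449.

\bibitem{KST}
{\sc T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an}, {\em On a problem of K.~Zarankiewicz}, Colloq. Math., 3 (1954), pp.~50--57.

\bibitem{KPSXZ}
{\sc M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi}, {\em After ETH: Foundations of subexponential parameterized algorithms}, arXiv:2612.03668 (2026).

\bibitem{Lok}
{\sc D.~Lokshtanov}, {\em Wheel-free deletion is W[2]-hard}, in IWPEC 2008, vol.~5018 of LNCS, pp.~141--147.

\bibitem{MP}
{\sc N.~Mazor and R.~Pass}, {\em The non-uniform perebor conjecture for time-bounded Kolmogorov complexity is false}, in ITCS 2024.

\bibitem{MIT}
{\sc MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch}, {\em ETH is dead, long live SH}, arXiv:2611.02650 (2026).

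\bibitem{NR}
{\sc J.~Ne\v{s}et\v{r}il and V.~R\"odl}, {\em On a probabilistic graph-theoretical method}, Proc. Amer. Math. Soc., 72 (1978), pp.~417--421.

\bibitem{OpenAI}
{\sc OpenAI}, {\em The Exponential Time Hypothesis is false}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{PP}
{\sc M.~Pilipczuk and M.~Pilipczuk}, {\em Finding a maximum induced degenerate subgraph faster than $2^n$}, in IPEC 2012, vol.~7535 of LNCS, pp.~3--12.

\bibitem{RSS}
{\sc V.~Raman, S.~Saurabh, and S.~Sikdar}, {\em Efficient exact algorithms through enumerating maximal independent sets and other techniques}, Theory Comput. Syst., 41 (2007), pp.~563--587.

\bibitem{Sch}
{\sc R.~Schuler}, {\em An algorithm for the satisfiability problem of formulas in conjunctive normal form}, J. Algorithms, 54 (2005), pp.~40--44.

\bibitem{Tra}
{\sc B.~A. Trakhtenbrot}, {\em A survey of Russian approaches to perebor (brute-force search) algorithms}, Ann. Hist. Comput., 6 (1984), pp.~384--400.

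\end{thebibliography}
\end{document}
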